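\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bB}{\dot{\mathbf B}}
\newcommand{\Pz}{\mathbf{P}_0}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\jb}[1]{\langle #1\rangle}

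\begin{document}

\title[The Fokker-Planck equation with a large time-dependent force]{The kinetic Fokker-Planck equation with a large time-dependent force and source in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinetic Fokker-Planck equation in $\mathbb R^3$ with a prescribed force $E(t,x)$ and a prescribed source $S_0(t,x,v)$, neither of which is assumed to be small or to decay in time. First, we prove that solutions are bounded uniformly in time in $L^2_v(\dot B^s_{2,\infty}\cap\dot H^N)$ for $N\geq2$ and $-\frac12\leq s<\frac32$, and that this range of $s$ cannot be extended at either end. Duan, Li, Ni and Zhang obtained the case $s=\frac12$, $N\geq3$ for small forces. Second, we show that exactly one solution is bounded in this space for all $t\in\mathbb R$. It is time-periodic or stationary when the data are, and it attracts perturbations in $L^2_v(L^p\cap\dot H^N)$ at optimal rates for all $1\leq p\leq2$. These results rest on a global-in-time Gaussian upper bound, which we prove for every measurable force in $L^\infty_t(L^q\cap L^\infty)$ with $q<3$. The force need not be a gradient. For $q=3$ the bound fails, even for arbitrarily small time-independent gradient forces.
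\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and background}
The kinetic Fokker-Planck (KFP) equation describes particles that are subject to friction, thermal noise and an applied force. We consider it in the whole space, with a given force $E=E(t,x)$ and a given source $S_0=S_0(t,x,v)$:
\begin{align}\label{KFP}
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=\nabla_v\cdot(\nabla_vF+vF)+S_0,\qquad (x,v)\in\R^3\times\R^3.
\end{align}
Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, and write $F=M+\sqrt Mf$ and $S=S_0/\sqrt M$. In terms of the operators
\begin{align*}
A=\nabla_v+\frac v2,\qquad A^*=-\nabla_v+\frac v2,\qquad \cL=-A^*\cdot A,\qquad \cB=\cL-v\cdot\nabla_x,
\end{align*}
equation \eqref{KFP} becomes
\begin{align}\label{eq}
\partial_tf=\cB f+A^*\cdot\big[E(\sqrt M+f)\big]+S.
\end{align}
We ask whether $f$ stays bounded when the forcing acts for all time, and whether it then approaches a state determined by $E$ and $S$ alone.

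For $E=S=0$, solutions decay like those of the heat equation \cite{BDMMS}. For confining forces they converge to an equilibrium; see \cite{Villani,Cao}. For forces that vanish at spatial infinity, the large-time results known to us that allow a large force assume that $E=-\nabla V(x)$. Wang \cite{Wang} and Pan, Wang and Zhu \cite{PWZ} found the large-time asymptotics by scattering theory. Wang and Zhu \cite{WZ} proved global $L^p$-$L^q$ estimates in dimension three when $|V|+(1+|x|)|\nabla V|\lesssim(1+|x|)^{-\rho}$ with $\rho>1$. Gaddy \cite{Gaddy} gave a Nash-Aronson bound for bounded potentials and variable diffusion matrices. In all these cases the Gibbs state $e^{-V}M$ is available. On bounded time intervals, heat kernel estimates are known for much more general drifts \cite{RZ}.

The closest work is that of Duan, Li, Ni and Zhang \cite{DLNZ}, who allow non-potential and time-dependent forces. For $N\geq3$, they bound $f$ uniformly in time in $L^2_v(\dot B^{1/2}_{2,\infty}\cap\dot H^N)$, provided that $f(0)$ is small in this space and that $E$ and $S$ are small in $\dot B^{-3/2}_{2,\infty}\cap\dot H^N$. They then construct time-periodic and stationary solutions and obtain decay rates for $L^p$ perturbations with $\frac32<p\leq2$. Their Besov framework comes from Deguchi's work on compressible flows \cite{Deguchi}; see \cite{DN,DNY} for related results on Boltzmann equations.

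Since \eqref{eq} is affine in $f$, the smallness of $f(0)$ and $S$ is inessential. The smallness of $E$ is what closes the estimates in \cite{DLNZ}. In this paper we remove it, and we determine how fast the force has to decay in space.

\subsection{Main results}
Throughout, $N\geq2$ is an integer, $E$ and $S$ are measurable, and
\begin{align*}
Z^s:=\dot B^s_{2,\infty}(\R^3_x)\cap\dot H^N(\R^3_x).
\end{align*}
Let $Q_k=k+[0,1)^3$ for $k\in\Z^3$. For $1\leq p\leq\infty$, let $Y^p$ be the space with norm
\begin{align*}
\|f\|_{Y^p}:=\Big\|\big(\|f\|_{L^2(Q_k\times\R^3_v)}\big)_{k\in\Z^3}\Big\|_{\ell^p}.
\end{align*}
These spaces increase with $p$, and $Y^2=L^2_{x,v}$. By a \emph{solution} we mean a solution in the sense of distributions that is locally bounded in time with values in $Y^\infty$.

\begin{thm}[Global well-posedness]\label{Th1}
Let $-\frac12\leq s<\frac32$, and let $K>0$ be arbitrary. Assume that $\sup_t\|E(t)\|_{Z^{s-1}}\leq K$, that $S$ is bounded in $L^2_v(Z^{s-2})$, and that $f_0\in L^2_v(Z^s)$. Then \eqref{eq} has a unique solution with $f(0)=f_0$. It belongs to $C([0,\infty);L^2_v(Z^s))$ and satisfies
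\begin{align}\label{main}
\sup_{t\geq0}\|f(t)\|_{L^2_v(Z^s)}\leq C\Big(\|f_0\|_{L^2_v(Z^s)}+\sup_{t\geq0}\|S(t)\|_{L^2_v(Z^{s-2})}+\sup_{t\geq0}\|E(t)\|_{Z^{s-1}}\Big),
\end{align}
where $C$ depends only on $s$, $N$ and $K$. If $F(0)\geq0$ and $S_0\geq0$, then $F\geq0$.
\end{thm}

\begin{rem}
For $s=\frac12$, this gives the estimate of \cite[Theorem 1.1]{DLNZ} with no smallness assumption, with $N\geq2$, and with the larger force space $Z^{-1/2}$ in place of $Z^{-3/2}$. Nonnegativity of $F$ is stated in \cite{DLNZ} without a sign condition on $S_0$. Some condition is needed: for smooth data, $F$ becomes negative if $F(0)$ vanishes near a point where $S_0(0)<0$.
\end{rem}

For the stability estimates we assume only that
\begin{align}\label{HB}
\sup_t\|E(t)\|_{Z^\varsigma}\leq K\quad\text{for some }\varsigma<\tfrac12\text{ and }K<\infty.
\end{align}

\begin{thm}[Uniform stability]\label{Th2}
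Assume \eqref{HB}. Let $f$ and $g$ be solutions of \eqref{eq} with initial data $f_0$ and $g_0$.
\begin{itemize}
\item[(i)] If $-\frac52\leq s_0<\frac32$ and $\max\{s_0,-\frac32\}<s<N$, then for all $t\geq0$,
\begin{align}\label{stab}
\|(f-g)(t)\|_{L^2_v(\dot B^s_{2,1}\cap\dot H^N)}\leq C(1+t)^{-\frac12(\min\{s,\frac32\}-s_0)}\|f_0-g_0\|_{L^2_v(Z^{s_0})}.
\end{align}
\item[(ii)] If $-\frac32<s<\frac32$, then $\sup_{t\geq0}\|(f-g)(t)\|_{L^2_v(Z^s)}\leq C\|f_0-g_0\|_{L^2_v(Z^s)}$.
\end{itemize}
Here $C$ depends only on $K$ and the indices.
\end{thm}

The next theorem contains the time-periodic and the stationary problem as special cases.

\begin{thm}[Existence and stability of time-periodic and stationary solutions]\label{Th3}
Let $-\frac12\leq s<\frac32$, and let $E$ and $S$ satisfy the bounds of Theorem \ref{Th1} for all $t\in\R$.
\begin{itemize}
\item (Existence) Equation \eqref{eq} has exactly one solution $\bar f$ on $\R$ that is bounded in $L^2_v(Z^s)$, and
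\begin{align*}
\sup_{t\in\R}\|\bar f(t)\|_{L^2_v(Z^s)}\leq C\sup_{t\in\R}\big(\|S(t)\|_{L^2_v(Z^{s-2})}+\|E(t)\|_{Z^{s-1}}\big).
\end{align*}
If $E$ and $S$ are $T$-periodic, then so is $\bar f$, and it is the only $T$-periodic solution $f$ such that $\|f(0)\|_{L^2(Q_k\times\R^3)}\to0$ as $|k|\to\infty$. If $E$ and $S$ are independent of $t$, then so is $\bar f$.
\item (Stability) Let $1\leq p\leq2$ and $-3(\frac1p-\frac12)<s'<N$. Every solution $f$ on $[0,\infty)$ satisfies
\begin{align}\label{Lpdecay}
\|(f-\bar f)(t)\|_{L^2_v(\dot B^{s'}_{2,1}\cap\dot H^N)}\leq C(1+t)^{-\frac12\min\{s',\frac32\}-\frac32(\frac1p-\frac12)}\|(f-\bar f)(0)\|_{L^2_v(L^p\cap\dot H^N)}.
\end{align}
\end{itemize}
\end{thm}

\begin{rem}
For small forces, the decay estimates in \cite[Theorems 1.2--1.4]{DLNZ} cover $-\frac12<s_0\leq\frac12$, $\frac32<p\leq2$, and norms of order strictly between $-\frac12$ and $\frac32$.
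\end{rem}

These theorems follow from a result that requires no regularity of the force. Assume that
\begin{align}\label{HL}
\sup_t\big(\|E(t)\|_{L^q}+\|E(t)\|_{L^\infty}\big)\leq K\quad\text{for some }2\leq q<3\text{ and }K<\infty.
\end{align}
The same bound with $q<2$ implies it with $q=2$. Let $U(t,\tau)$, $t\geq\tau$, be the solution operator of the homogeneous equation
\begin{align}\label{hom}
\partial_tf=\cB f+A^*\cdot(Ef).
\end{align}

\begin{thm}[Gaussian bound for rough forces]\label{Th4}
Assume \eqref{HL}.
\begin{itemize}
\item[(i)] There is $C=C(q,K)$ such that for all $t\geq\tau$ and $k,l\in\Z^3$,
\begin{align}\label{gauss}
\|\one_{Q_k}U(t,\tau)\one_{Q_l}\|_{L^2_{x,v}\to L^2_{x,v}}\leq\frac C{(1+t-\tau)^{3/2}}\exp\Big(-\frac{|k-l|^2}{C(1+t-\tau)}\Big).
\end{align}
In particular, $\|U(t,\tau)\|_{Y^p\to Y^r}\lesssim(1+t-\tau)^{-\frac32(\frac1p-\frac1r)}$ for $1\leq p\leq r\leq\infty$.
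\item[(ii)] Let $1\leq p<\frac32$ and $0\leq\frac1r<\min\{\frac1q-\frac13,\frac1p-\frac23\}$. The solutions of \eqref{eq} satisfy
\begin{align}\label{rough}
\sup_{t\geq0}\|f(t)\|_{Y^r}\leq C(p,q,r,K)\Big(\|f(0)\|_{Y^r}+\sup_{t\geq0}\|S(t)\|_{Y^p}+\sup_{t\geq0}\|E(t)\|_{L^q}\Big).
\end{align}
If $r<\infty$ and the bounds on $E$ and $S$ hold for $t\in\R$, then exactly one solution on $\R$ is bounded in $Y^r$. It is $T$-periodic, or stationary, when $E$ and $S$ are.
\end{itemize}
\end{thm}

\begin{rem}
Condition \eqref{HL} holds if $|E(t,x)|\leq C(1+|x-x_0(t)|)^{-1-\varepsilon}$ with $\varepsilon>0$ and an arbitrary path $x_0(t)$. Thus the large-time rates of \cite{WZ} hold, in the norms of $Y^p$, for non-potential time-dependent forces with one power less of spatial decay.
\end{rem}

Finally, the condition $q<3$, the range of $s$ in Theorem \ref{Th1} and the decay rates are all sharp.

\begin{thm}[Optimality]\label{Th5}
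\leavevmode
\begin{itemize}
\item[(i)] There are smooth gradient forces $E(x)$, arbitrarily small in $L^3\cap L^\infty\cap Z^{1/2}$ and with $E(x)=o(|x|^{-1})$ at infinity, for which the solution with $f_0=0$ and $S=0$ is unbounded on $[0,\infty)$ both in $Y^\infty$ and in $L^2_v(\dot H^N)$.
\item[(ii)] There is a force $E(x)$ with $\widehat E\in C_c^\infty(\R^3\setminus\{0\})$ for which the solution with $f_0=0$ and $S=0$ is unbounded in $L^2_v(\dot B^s_{2,\infty})$ for every $s<-\frac12$.
\item[(iii)] For every nonzero time-independent force satisfying \eqref{HB}, the best constants in \eqref{stab} and \eqref{Lpdecay} at time $t$ stay bounded away from zero as $t\to\infty$.
\end{itemize}
\end{thm}

\begin{rem}
By {\rm(iii)}, derivatives of order above $\frac32$ gain no further decay when such a force is present, in contrast with the case $E=0$. We do not claim that the lower limits on $s_0$ and $s$ in Theorem \ref{Th2} are optimal.
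\end{rem}

\subsection{The strategy of the proofs}
For a large force, the energy inequality for \eqref{hom} gives only exponential growth. There is no explicit invariant state to use as a weight, and spectral theory does not apply to a general time dependence. We use positivity and conservation of mass instead.

Let $h$ be a nonnegative solution of \eqref{hom} divided by $\sqrt M$. Consider the entropy $\cH=\iint\Phi(h)M\dd x\dd v$, where $\Phi$ vanishes for $h\leq1$ and $\Phi''(h)$ behaves like $h^{-2}$ for large $h$. The force enters the entropy inequality only through $h^2\Phi''(h)|E|^2$, which does not grow with $h$. This is the logarithmic estimate known for noncoercive elliptic and parabolic equations \cite{Droniou,BOP,Boccardo}. The dissipation, on the other hand, receives a contribution from every dyadic level that $h$ crosses. So, at a time when $\cH$ reaches a new maximum, most of it is carried by a bounded number of levels. Together with the Sobolev inequality, this shows that
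\begin{align*}
\text{if $\{h>1\}$ has measure at most $m$ at all times, then $\{h>2\}$ has measure at most $Cm^{2/3}$.}
\end{align*}
The statement survives multiplication of $h$ by a slowly growing exponential. Seven iterations then give the decay $t^{-5/4}$ from $Y^1$ to $Y^\infty$. The dyadic truncations are those of Maz'ya \cite{Mazya}, the iteration over levels is in the spirit of De Giorgi's, and the passage from velocity dissipation to spatial regularity is a variant of the kinetic Poincar\'e inequality of \cite{AAMN}.

The rate $t^{-5/4}$ is not sharp, but it is integrable. This is enough to bound the remainder in a finite Duhamel expansion, and so to transfer estimates from the free flow to the forced one. Duhamel's formula is also used in \cite{WZ} to improve a preliminary decay rate. The Gaussian bound then follows by Davies' exponential weights \cite{Davies}. The Besov estimates follow because the force term gains a little at both low and high frequencies.

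\subsection{Outline of this paper}
Section \ref{sec2} collects notation and estimates for the free semi-group. Section \ref{sec3} contains the entropy argument and the Gaussian bound. Theorems \ref{Th1} and \ref{Th2} are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} treats solutions defined for all times, and Section \ref{sec7} gives the examples of Theorem \ref{Th5}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}
We write $|\cdot|_2$ for the norm of $L^2_v$, $\|\cdot\|$ for the norm of $L^2_{x,v}$, and $\jb t=1+t$. The orthogonal projection of $L^2_v$ onto the span of $\sqrt M$ is $\Pz$. Constants $C$, and those implicit in $\lesssim$ and $\sim$, depend only on $K$ and on the indices involved, unless stated otherwise.

Let $Y^p_b$ be the space with norm $\|(\|f\|_{L^b(Q_k;L^2_v)})_k\|_{\ell^p}$, so that $Y^p_\infty\subset Y^p=Y^p_2\subset Y^p_1$. For $q\geq2$ and $\frac1a=\frac1q+\frac1r$, H\"older's inequality gives
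\begin{align}\label{holder}
\|Ef\|_{Y^r}\leq\|E\|_{L^\infty}\|f\|_{Y^r},\qquad
\|Ef\|_{Y^a_1}\leq\|E\|_{L^q}\|f\|_{Y^r},\qquad
\|Ef\|_{Y^a}\leq\|E\|_{L^q}\|f\|_{Y^r_\infty}.
\end{align}

For a normed space $X$ and a finite time $T_1$, put
\begin{align*}
[f]_{X,\alpha}:=\sup_{0\leq t\leq T_1}\jb t^\alpha\|f(t)\|_X.
\end{align*}
Constants in estimates of these norms will not depend on $T_1$. Suppose that $0\leq\varrho(t)\lesssim t^{-3/4}$ for $t\leq1$ and $0\leq\varrho(t)\lesssim t^{-a}$ for $t\geq1$. Splitting the integral at $t/2$ shows that
\begin{align}\label{conv}
\int_0^t\varrho(t-\tau)\jb\tau^{-b}\dd\tau\lesssim\jb t^{-\alpha}\qquad\text{if }0\leq\alpha\leq\min\{a,b\}\text{ and }a+b>1+\alpha.
\end{align}
We call $\varrho$ \emph{admissible} if $a>1$. In that case \eqref{conv} holds for all $b=\alpha\in[0,1]$.

\subsection{Homogeneous Besov spaces}
Let $\dot\Delta_j$ and $\dot S_j$ be the Littlewood-Paley operators in $x$ \cite[Chapter 2]{BCD}, and put $f_L=\dot S_0f$ and $f_H=f-f_L$. As in \cite{BCD}, elements of homogeneous spaces are normalized by requiring that $\dot S_jf\to0$ uniformly in $x$ as $j\to-\infty$. Bernstein's inequalities hold unchanged for $L^2_v$-valued functions. Set
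\begin{align*}
\|f\|_{\bB^s_r}:=\big\|(2^{js}\|\dot\Delta_jf\|)_{j\in\Z}\big\|_{\ell^r},\qquad
\|f\|_{X^s}:=\|f\|_{\bB^s_\infty}+\|\nabla_x^Nf\|+\|f\|_{L^\infty_xL^2_v}\quad(s\leq\tfrac32).
\end{align*}
By Minkowski's inequality,
\begin{align}\label{mink}
\|f\|_{\bB^s_\infty}\leq\|f\|_{L^2_v(\dot B^s_{2,\infty})}\leq\|f\|_{L^2_v(\dot B^s_{2,1})}\leq\|f\|_{\bB^s_1}.
\end{align}
The spaces $X^s$ increase with $s$ and embed in $Y^\infty$. Let $s<\frac32$. Then Bernstein's inequalities show that the last term of $\|f\|_{X^s}$ is bounded by the first two, so that $L^2_v(Z^s)\subset X^s$. They also show that $X^s\subset Y^r$ for all sufficiently large finite $r$.

In \eqref{HB} we may and do assume $0\leq\varsigma<\frac12$. For $\varsigma<s_1<N$ we have $Z^\varsigma\subset\dot B^{s_1}_{2,1}\cap L^\infty$. Taking $s_1<\frac12$, we see by Sobolev embedding that \eqref{HB} implies \eqref{HL}, with $\frac1q=\frac12-\frac{s_1}3$ and another $K$.

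\begin{lem}\label{Lprod}
If $s\leq\frac32$, $\varsigma<s_1<\frac32$ and $s+s_1\geq0$, then $\|Ef\|_{X^{s+s_1-3/2}}\lesssim\|E\|_{Z^\varsigma}\|f\|_{X^s}$.
\end{lem}

\begin{proof}
Let both norms on the right be $1$. Then $\|\dot\Delta_jE\|_{L^2}\lesssim c_j2^{-js_1}$ with $\sum c_j\leq1$, and
\begin{align*}
\|\dot S_jE\|_{L^\infty}\lesssim2^{j(\frac32-s_1)},\qquad\|\dot S_jf\|_{L^\infty_xL^2_v}\lesssim2^{j(\frac32-s)}.
\end{align*}
In Bony's decomposition, each paraproduct therefore contributes at most $C2^{j(\frac32-s-s_1)}$ to $\|\dot\Delta_j(Ef)\|$. By Bernstein's inequality from $L^1_x$ to $L^2_x$, the remainder contributes at most $C2^{3j/2}\sum_{i\geq j-4}c_i2^{-i(s+s_1)}$, which has the same bound. The same decomposition gives the usual estimate $\|\nabla_x^N(Ef)\|\lesssim\|E\|_{L^\infty}\|\nabla_x^Nf\|+\|E\|_{\dot H^N}\|f\|_{L^\infty_xL^2_v}$.
\end{proof}

\subsection{Decay estimates of the free semi-group}
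For vector-valued $G$, define
\begin{align*}
R(t)G:=e^{t\cB}A^*\cdot G,\qquad\cR G(t):=\int_0^tR(t-\tau)G(\tau)\dd\tau,\qquad\cK f:=\cR(Ef).
\end{align*}
The Fourier transform in $x$ turns $\cB$ into $\cB(\xi)=\cL-\ii\xi\cdot v$. The harmonic oscillator $-\cL=-\Delta_v+\frac{|v|^2}4-\frac32$ has spectrum $\{0,1,2,\dots\}$, and $e^{t\cL}$ has a positive Gaussian kernel. We use the explicit formula
\begin{align}\label{split}
e^{t\cB(\xi)}=e^{-\sigma_t|\xi|^2}\,e^{-\ii\theta_t\xi\cdot v}\,e^{t\cL}\,e^{-\ii\theta_t\xi\cdot v},\qquad\theta_t=\tanh\frac t2,\quad\sigma_t=t-2\theta_t\sim\min\{t^3,t\};
\end{align}
see \cite[Lemma 2.1 and its proof]{WZ}. It shows that $e^{t\cB}$ preserves positivity and that $e^{t\cB(\xi)}$ is entire in $\xi$ for $t>0$.

\begin{lem}\label{Lmult}
For $t>0$ and $\zeta=\xi+\ii\eta$ with $\xi,\eta\in\R^3$, the operator norms on $L^2_v$ satisfy
\begin{align}\label{mult}
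\|e^{t\cB(\zeta)}\|_{L^2_v\to L^2_v}\leq e^{t|\eta|^2-\sigma_t|\xi|^2},\qquad
\|e^{t\cB(\zeta)}A^*\|_{L^2_v\to L^2_v}\lesssim(t^{-\frac12}+|\eta|)\,e^{t|\eta|^2-\frac12\sigma_t|\xi|^2}.
\end{align}
\end{lem}

\begin{proof}
For $\eta=0$, use \eqref{split}, the identity $e^{-\ii\theta_t\xi\cdot v}A^*=(A^*-\ii\theta_t\xi)e^{-\ii\theta_t\xi\cdot v}$, and the bounds
\begin{align*}
\|e^{t\cL}A^*\|_{L^2_v\to L^2_v}=\sup_{n\geq0}\sqrt n\,e^{-nt}\leq t^{-\frac12},\qquad
\theta_t|\xi|e^{-\frac12\sigma_t|\xi|^2}\leq\theta_t\sigma_t^{-\frac12}\lesssim t^{-\frac12}.
\end{align*}
The general case reduces to this one. Indeed, the translation $V g(v)=g(v-2\eta)$ satisfies $\cB(\zeta)=V\cB(\xi)V^{-1}+|\eta|^2-2\ii\xi\cdot\eta$ and $V^{-1}A^*=(A^*+\eta)V^{-1}$.
\end{proof}

\begin{lem}\label{Lblock}
Let $\gamma_t(k)=\jb t^{-3/2}e^{-|k|^2/(10\jb t)}$. For $t>0$ and $k,l\in\Z^3$,
\begin{align}
\|\one_{Q_k}e^{t\cB}\one_{Q_l}\|_{L^2_{x,v}\to L^2_{x,v}}+t^{\frac12}\|\one_{Q_k}R(t)\one_{Q_l}\|_{L^2_{x,v}\to L^2_{x,v}}&\lesssim\gamma_t(k-l),\label{block1}\\
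\|\one_{Q_k}R(t)\one_{Q_l}\|_{L^1_xL^2_v\to L^\infty_xL^2_v}&\lesssim(t^{-\frac12}+t^{-5})\gamma_t(k-l).\label{block2}
\end{align}
Consequently, for $1\leq p\leq r\leq\infty$ and $\beta=\frac32(\frac1p-\frac1r)$,
\begin{align}\label{freeY}
\|e^{t\cB}\|_{Y^p\to Y^r}+t^{\frac12}\|R(t)\|_{Y^p\to Y^r}\lesssim\jb t^{-\beta},\qquad
\|R(t)\|_{Y^p_1\to Y^r_\infty}\lesssim(t^{-\frac12}+t^{-5})\jb t^{-\beta}.
\end{align}
\end{lem}

\begin{proof}
The operators $e^{t\cB}$ and $t^{1/2}R(t)$ are convolutions in $x$ with operator-valued kernels. Shift the contour in the Fourier inversion formula to $\eta=x/(2t)$. By \eqref{mult}, both kernels have norm at most $C\sigma_t^{-3/2}e^{-|x|^2/(5t)}$. This proves \eqref{block2}, and \eqref{block1} for $t\geq1$. For $t\leq1$, conjugation by $e^{\eta\cdot x}$ and Plancherel's theorem bound the left side of \eqref{block1} by $C(1+|\eta|)e^{|\eta|^2-\eta\cdot(k-l)+2|\eta|}$, and we take $\eta=(k-l)/2$. Young's inequality on $\Z^3$ gives \eqref{freeY}.
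\end{proof}

The following estimates are of the type used in \cite{Deguchi,DLNZ}.

\begin{lem}\label{LfreeX}
We have
\begin{align}
\|e^{t\cB}\|_{\bB^a_\infty\to\bB^b_1}+t^{\frac12}\|R(t)\|_{\bB^a_\infty\to\bB^b_1}&\lesssim t^{-\frac{b-a}2}&&(a<b,\ t\geq1),\label{freeB}\\
\|e^{t\cB}\|_{X^a\to X^b}+t^{\frac12}\|R(t)\|_{X^a\to X^b}&\lesssim\jb t^{-\frac{b-a}2}&&(a\leq b\leq\tfrac32,\ a<\tfrac32,\ t>0).\label{freeX}
\end{align}
Moreover, for $s<\frac32$ and $t\geq0$,
\begin{align}\label{maxreg}
\Big\|\int_0^te^{(t-\tau)\cB}S(\tau)\dd\tau\Big\|_{X^s}\lesssim\sup_\tau\|S(\tau)\|_{X^{s-2}},\qquad
\|\cR G(t)\|_{X^s}\lesssim\sup_\tau\|G(\tau)\|_{X^{s-1}}.
\end{align}
\end{lem}

\begin{proof}
By \eqref{mult}, the multipliers of $e^{t\cB}$ and $t^{1/2}R(t)$ are bounded by $Ce^{-c\sigma_t4^j}$ on the $j$-th dyadic block. Since $\sum_j2^{j(b-a)}e^{-ct4^j}\lesssim t^{-(b-a)/2}$, we get \eqref{freeB}. The case $a=b$ of \eqref{freeX}, and hence the case $t\leq1$, holds because the multipliers are bounded. The other cases follow from \eqref{freeB} with the target indices $b$, $\frac32$ and $N$. For \eqref{maxreg}, use that
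\begin{align*}
\int_0^\infty e^{-c\sigma_t4^j}\dd t\lesssim4^{-j},\qquad\int_0^\infty t^{-\frac12}e^{-c\sigma_t4^j}\dd t\lesssim2^{-j}\qquad(j\leq0),
\end{align*}
and that for $|\xi|\geq\frac12$ the multipliers of $e^{t\cB}$ and $R(t)$ are bounded by a fixed integrable function of $t$.
\end{proof}

\subsection{Solutions on bounded time intervals}\label{local}
Let $E$ be bounded. The adjoint of $e^{t\cB}$ preserves the Schwartz class. Testing against it shows that $f$ solves \eqref{eq} with $f(0)=f_0$ if and only if
\begin{align}\label{volt}
f=f^\circ+\cK f,
\end{align}
where
\begin{align}\label{fcirc}
f^\circ(t)=e^{t\cB}f_0+\int_0^te^{(t-\tau)\cB}S(\tau)\dd\tau+\cR(E\sqrt M)(t).
\end{align}
By \eqref{freeY}, the norm of $\cK^n$ on $L^\infty(0,T_1;Y^p)$ is at most $(C\|E\|_{L^\infty}\sqrt{T_1})^n/\Gamma(1+\frac n2)$. So for any $f^\circ\in L^\infty(0,T_1;Y^p)$, equation \eqref{volt} has the unique solution $f=\sum_n\cK^nf^\circ$, and
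\begin{align}\label{loc}
\sup_{t\leq T_1}\|f(t)\|_{Y^p}\leq C(T_1,\|E\|_{L^\infty})\sup_{t\leq T_1}\|f^\circ(t)\|_{Y^p}.
\end{align}
In particular $U(t,\tau)$ is well defined on each $Y^p$, and $U(t,\tau)=U(t,t')U(t',\tau)$. Our hypotheses are invariant under time translations, so it suffices to estimate $U(t,0)$.

Let $E_n\to E$ boundedly and almost everywhere, and let $f_n$ and $f$ solve \eqref{hom} with these forces and the same datum in $L^2_{x,v}$. Then $f_n-f=\cR((E_n-E)f)+\cR(E_n(f_n-f))$, and $(E_n-E)f\to0$ in $L^4(0,T_1;L^2_{x,v})$. Hence $f_n\to f$ in $L^\infty(0,T_1;L^2_{x,v})$.

If $E$ is smooth with bounded derivatives and $f_0\in C_c^\infty$, the classical linear theory applies; cf.\ \cite{Degond}. The solution of \eqref{hom} is smooth, conserves $\iint f\sqrt M\dd x\dd v$, and is nonnegative if $f_0$ is. It is also a Schwartz function of $(x,v)$. Indeed, commuting a monomial in $x,v,\nabla_x,\nabla_v$ with the equation produces only monomials of at most the same degree with bounded coefficients, so the energy estimates close at every degree. By approximation, $U(t,\tau)$ preserves positivity for every bounded $E$.

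\section{Gaussian bounds for the KFP equation with a large force}\label{sec3}
In this section we assume \eqref{HL}. The main step is the following estimate.

\begin{prop}\label{Pfirst}
For $t\geq\tau$, we have $\|U(t,\tau)\|_{Y^1\to Y^\infty}\lesssim\jb{t-\tau}^{-5/4}$.
\end{prop}

\subsection{Entropy estimates above a threshold}
Mollification preserves \eqref{HL}. By Section \ref{local}, linearity and density, it is therefore enough to estimate $U(t,0)f_0$ when $E$ is smooth with bounded derivatives and
\begin{align*}
0\leq f_0\in C_c^\infty(\R^6),\qquad\|f_0\|_{Y^1}\leq1.
\end{align*}
Let ${\rm d}\mu=M\dd x\dd v$, let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$, and put $\nabla_v^*=v-\nabla_v$. The free flow $P_t=M^{-1/2}e^{t\cB}M^{1/2}$ preserves positivity, and $P_t1=1$. For a parameter $0\leq\kappa\leq1$, set
\begin{align*}
h(t)=e^{\kappa t}M^{-\frac12}U(t,0)f_0\geq0.
\end{align*}
Then $(\partial_t+v\cdot\nabla_x)h+\nabla_v^*\cdot(\nabla_vh-Eh)=\kappa h$. Conservation of mass and \eqref{loc} give
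\begin{align}\label{mass}
\int h(t)\dd\mu\leq e^{\kappa t}\quad(t\geq0),\qquad\|h(t)\|_\mu\leq C\quad(0\leq t\leq1).
\end{align}
For $\beta\in C^2(\R)$, the chain rule reads
\begin{align}\label{chain}
(\partial_t+v\cdot\nabla_x+\nabla_v^*\cdot\nabla_v)\beta(h)=\nabla_v^*\cdot\big(Eh\beta'(h)\big)-\beta''(h)\nabla_vh\cdot(\nabla_vh-Eh)+\kappa h\beta'(h).
\end{align}
We use only functions $\beta$ that vanish on $(-\infty,1]$ and have bounded first and second derivatives. Since $\sqrt Mh$ is a Schwartz function, the integrations by parts below are then justified.

Put $\vartheta=3-\frac6q\in[0,1)$, and fix $\nu\geq24$ with $\nu(1-\vartheta)>2$. Define the convex function $\Phi\in C^2(\R)$ by
\begin{align*}
\Phi=0\ \text{ on }(-\infty,1],\qquad\Phi''(1+u)=u^{-2}\min\{u,1\}^\nu\quad(u>0).
\end{align*}
From now on $u=(h-1)_+$ and $u_*=\min\{u,1\}$. We have
\begin{align}\label{Phi1}
\Phi(h)\sim u\,u_*^{\nu-1},\qquad\Phi'(h)\sim u_*^{\nu-1},\qquad h^2\Phi''(h)\sim u_*^{\nu-2},
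\end{align}
and hence
\begin{align}\label{Phi2}
\Phi\lesssim h\lesssim1+\Phi,\qquad h\Phi'\lesssim\Phi+\Phi^{1-\frac1\nu},\qquad h\Phi'+h^2\Phi''\lesssim\Phi+\Phi^{\frac12}.
\end{align}
Introduce the functions of time
\begin{align*}
\cH=\int\Phi(h)\dd\mu,\quad\cD=\int\Phi''(h)|\nabla_vh|^2\dd\mu,\quad\cF=\int\Phi''(h)h^2|E|^2\dd\mu,\quad\cG=\kappa\int h\Phi'(h)\dd\mu.
\end{align*}
Integrating \eqref{chain} with $\beta=\Phi$ gives the entropy inequality
\begin{align}\label{ent}
\frac{\rm d}{{\rm d}t}\cH+\frac12\cD\leq\frac12\cF+\cG.
\end{align}
To measure the level sets of $h$, put
\begin{align*}
m_j(t)=\mu\{u(t)>2^j\},\quad\omega_j=\min\{1,2^j\}^\nu,\quad\fc(m)=\min\{m,m^{\frac13}\},\quad\cC(t)=\sum_{j\in\Z}\omega_j\,\fc(m_j(t)).
\end{align*}

\begin{lem}\label{Lcap}
For every interval $I=[t_0,t_0+1]$ with $t_0\geq0$, and every $t\geq0$,
\begin{align}\label{cap}
\int_I\cC\dd t\lesssim\int_I(\cD+\cF+\cG)\dd t,\qquad\cF(t)\lesssim1+\cC(t)^\vartheta.
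\end{align}
\end{lem}

\begin{proof}
Fix a smooth nondecreasing $\beta$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $j\in\Z$, let $\beta_j(h)=\beta(2^{-j}(h-1))$ and $w=\beta_j(h)$. By \eqref{chain},
\begin{align*}
(\partial_t+v\cdot\nabla_x+\nabla_v^*\cdot\nabla_v)w=\nabla_v^*\cdot J+\Theta,
\end{align*}
where $J=Eh\beta_j'(h)$ and $\Theta$ is the sum of the last two terms of \eqref{chain}. We claim that
\begin{align}\label{onelevel}
\int_I\fc(m_j)\dd t\lesssim d_j:=\int_I\big(\|\nabla_vw\|_\mu^2+\|J\|_\mu^2+\|\Theta\|_{L^1(\mu)}\big)\dd t.
\end{align}

Let $w^\circ(t)=P_{t-t_0}w(t_0)$ and $z=w-w^\circ$. Both $w$ and $w^\circ$ take values in $[0,1]$, so $|z|\leq1$ and
\begin{align*}
\frac12\frac{\rm d}{{\rm d}t}\|z\|_\mu^2+\|\nabla_vz\|_\mu^2\leq\|J\|_\mu\|\nabla_vz\|_\mu+\|\Theta\|_{L^1(\mu)}.
\end{align*}
Thus $\sup_I\|z\|_\mu^2+\int_I\|\nabla_vz\|_\mu^2\dd t\lesssim d_j$. Let $\Pi$ be the Fourier multiplier $\min\{1,|\xi|\}$. By \eqref{mult} at time $1$ and the energy identity for $w^\circ$,
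\begin{align*}
\|\Pi w(t_0)\|_\mu^2\lesssim\|w(t_0)\|_\mu^2-\|w^\circ(t_0+1)\|_\mu^2=2\int_I\|\nabla_vw^\circ\|_\mu^2\dd t\lesssim d_j.
\end{align*}
As $\Pi$ commutes with the contraction $P_t$, it follows that $\|\Pi w(t)\|_\mu^2\lesssim d_j$ for all $t\in I$.

Let $\bar w(t,x)$ be the part of $\int wM\dd v$ with frequencies $|\xi|\leq1$. The Sobolev inequality in $x$ and the Gaussian Poincar\'e inequality in $v$ give
\begin{align*}
\|\bar w\|_{L^6}^2\lesssim\|\Pi w\|_\mu^2,\qquad\|w-\bar w\|_\mu^2\leq\|\nabla_vw\|_\mu^2+\|\Pi w\|_\mu^2.
\end{align*}
Since $w=1$ where $u>2^j$, Chebyshev's inequality yields $m_j\leq4\|w-\bar w\|_\mu^2+64\|\bar w\|_{L^6}^6$. The function $\fc$ is increasing and subadditive, so $\fc(m_j)\leq4\|w-\bar w\|_\mu^2+4\|\bar w\|_{L^6}^2$. Integration over $I$ proves \eqref{onelevel}.

The functions $\beta_j'(h)$ and $\beta_j''(h)$ vanish outside $\Omega_j=\{2^{j-1}<u<2^j\}$. Therefore
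\begin{align*}
d_j\lesssim\int_I\int_{\Omega_j}\Big(4^{-j}\big(|\nabla_vh|^2+h^2|E|^2\big)+\kappa2^{-j}h\Big)\dd\mu\dd t.
\end{align*}
The sets $\Omega_j$ are disjoint, and on $\Omega_j$ we have $\omega_j4^{-j}\lesssim\Phi''(h)$ and $\omega_j2^{-j}\lesssim\Phi'(h)$. Multiplying \eqref{onelevel} by $\omega_j$ and summing over $j$ gives the first estimate in \eqref{cap}.

For the second, \eqref{Phi1} and H\"older's inequality give
\begin{align*}
\cF\lesssim\sum_{j\leq0}2^{j(\nu-2)}\int_{\{u>2^j\}}|E|^2\dd\mu\leq K^2\sum_{j\leq0}2^{j(\nu-2)}m_j^{1-\frac2q}.
\end{align*}
For $j\leq0$ we have $m_j^{1-2/q}\leq1+\fc(m_j)^\vartheta\leq1+2^{-j\nu\vartheta}\cC^\vartheta$. The resulting series converges because $\nu(1-\vartheta)>2$.
\end{proof}

The next lemma prevents the entropy from concentrating on a set of small measure.

\begin{lem}\label{Lconc}
For every $t_1\geq0$, we have $\sup_{t\leq t_1}\|\Phi(h(t))\|_\mu\lesssim1+\sup_{t\leq t_1}\cH(t)$.
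\end{lem}

\begin{proof}
Write $\phi=\Phi(h)$, $X=\sup_{t\leq t_1}\|\phi(t)\|_\mu<\infty$ and $H=1+\sup_{t\leq t_1}\cH(t)$. Let $0<\delta\leq1$ and $\delta\leq t\leq t_1$. We apply Duhamel's formula to \eqref{chain} and use $-\nabla_vh\cdot(\nabla_vh-Eh)\leq\frac14h^2|E|^2$. Since $P_t$ preserves positivity,
\begin{align*}
0\leq\phi(t)\leq P_\delta\phi(t-\delta)+\int_{t-\delta}^tP_{t-\tau}\Big[\nabla_v^*\cdot(Eh\Phi')+\frac14\Phi''h^2|E|^2+\kappa h\Phi'\Big](\tau)\dd\tau.
\end{align*}
By \eqref{mult} and \eqref{Phi2}, the integral has $L^2(\mu)$ norm at most $C\sqrt\delta\,(X+H)$. Fix $\delta$ so that $C\sqrt\delta\leq\frac14$.

By \eqref{split}, $e^{\delta\cB}$ maps $L^2_{x,v}$ to $L^\infty_{x,v}$, and $|v|e^{\delta\cB}$ is bounded on $L^2_{x,v}$. For $\Omega\subset\R^6$ and $L>0$, the Lebesgue measure of $\Omega\cap\{|v|\leq L\}$ is at most $Ce^{L^2/2}\mu(\Omega)$. Hence
\begin{align*}
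\|\one_\Omega P_\delta\|_{L^2(\mu)\to L^2(\mu)}\leq C_\delta\big(L^{-1}+e^{L^2/4}\mu(\Omega)^{\frac12}\big).
\end{align*}
Choose $L$, and then $\varepsilon>0$, so that this is at most $\frac14$ whenever $\mu(\Omega)\leq\varepsilon$. The set $\Omega=\{\phi(t)>H/\varepsilon\}$ has measure at most $\varepsilon$, and $\int_{\Omega^c}\phi(t)^2\dd\mu\leq H^2/\varepsilon$. Therefore
\begin{align*}
\|\phi(t)\|_\mu\leq\varepsilon^{-\frac12}H+\frac14X+\frac14(X+H).
\end{align*}
For $t\leq\delta$, \eqref{mass} and \eqref{Phi2} give $\|\phi(t)\|_\mu\leq C$. Taking the supremum over $t\leq t_1$, we get $X\lesssim H$.
\end{proof}

\begin{lem}\label{Lkey}
There are constants $C_*\geq1$ and $c_*>0$, depending only on $q$ and $K$, with the following property. Suppose that $m\geq1$, that $\kappa m^{\frac23+\frac1\nu}\leq c_*$, and that $\mu\{h(t)>1\}\leq m$ for $0\leq t\leq T_1$. Then
\begin{align*}
\cH(t)\leq C_*m^{\frac23}\qquad(0\leq t\leq T_1).
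\end{align*}
\end{lem}

\begin{proof}
In this proof the constants $C$ do not depend on $C_*$ or $c_*$. Put $\Lambda=C_*m^{2/3}$. By \eqref{mass}, we have $\cH<\Lambda$ on $[0,1]$ if $C_*$ is large. If the conclusion fails, there is a first time $t_1\in(1,T_1]$ at which $\cH(t_1)=\Lambda$. For $t\leq t_1$, \eqref{Phi2} and H\"older's inequality give
\begin{align*}
\cG(t)\leq C\kappa\big(\Lambda+\Lambda^{1-\frac1\nu}m^{\frac1\nu}\big)\leq CC_*c_*\leq1,
\end{align*}
provided that $c_*$ is small in terms of $C_*$.

Let $I=[t_1-1,t_1]$. Since $\cH(t_1-1)\leq\cH(t_1)$, \eqref{ent} gives $\int_I\cD\dd t\leq\int_I\cF\dd t+2$. By Lemma \ref{Lcap}, the integral $\int_I\cC\dd t$ is finite and is at most $C+C(\int_I\cC\dd t)^\vartheta$. As $\vartheta<1$, we conclude that $\int_I(\cC+\cF)\dd t\leq C$, whatever the size of $K$. Using \eqref{ent} once more, we find $t_2\in I$ such that
\begin{align*}
\cC(t_2)\leq C,\qquad\cH(t_2)\geq\Lambda-C.
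\end{align*}

We now bound $\cH(t_2)$ from above. Let $n\geq1$ be an integer. Since $m_j\leq m$, we have $m_j\leq m^{2/3}\fc(m_j)$. So at time $t_2$,
\begin{align*}
\int_{\{u\leq2^n\}}\Phi(h)\dd\mu\leq\sum_{j<n}\Phi(1+2^{j+1})m_j\leq C2^n\sum_{j<n}\omega_jm_j\leq C2^nm^{\frac23}.
\end{align*}
The sequence $m_j$ is nonincreasing and $\omega_j=1$ for $j\geq0$, so $n\,\fc(m_n)\leq\cC(t_2)\leq C$. For $n>C$ this means that $m_n\leq C/n$. Lemma \ref{Lconc} then gives
\begin{align*}
\int_{\{u>2^n\}}\Phi(h)\dd\mu\leq\|\Phi(h)\|_\mu\,m_n^{\frac12}\leq C\Lambda n^{-\frac12}.
\end{align*}
Fix $n=n(q,K)$ so that the right side is at most $\Lambda/2$. Then $\Lambda-C\leq C2^nm^{2/3}+\Lambda/2$, which is false if $C_*$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pfirst}]
By \eqref{loc}, we need only consider $t=T_1$ larger than a constant. Put
\begin{align*}
\kappa=\frac{4\log T_1}{3T_1},\qquad a_0=T_1^{\frac43},\qquad a_{i+1}=Ba_i^{\frac23},\qquad B=\max\Big\{1,\frac{C_*}{\Phi(2)}\Big\}.
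\end{align*}
For large $T_1$ we have $1\leq a_i\leq a_0$, $a_i\leq B^3a_0^{(2/3)^i}$, and
\begin{align*}
\kappa a_i^{\frac23+\frac1\nu}\leq\tfrac43T_1^{-\frac1{18}}\log T_1\leq c_*.
\end{align*}
The preceding lemmas apply to $h_i=2^{-i}h$, which corresponds to the datum $2^{-i}f_0$. By \eqref{mass}, $\mu\{h_0>1\}\leq a_0$ on $[0,T_1]$. If $\mu\{h_i>1\}\leq a_i$ on $[0,T_1]$, then Lemma \ref{Lkey} gives, on the same interval,
\begin{align*}
\mu\{h_{i+1}>1\}=\mu\{h_i>2\}\leq\frac1{\Phi(2)}\int\Phi(h_i)\dd\mu\leq a_{i+1}.
\end{align*}
So this bound holds for every $i$. We apply Lemmas \ref{Lkey} and \ref{Lconc} to $h_6$. Since $\frac43(\frac23)^7<\frac1{12}$, they give $\|\Phi(h_6(T_1))\|_\mu\lesssim a_6^{2/3}\lesssim T_1^{1/12}$. Finally, $h_6\lesssim1+\Phi(h_6)$ and $\mu(Q_k\times\R^3)=1$. Hence
\begin{align*}
\|U(T_1,0)f_0\|_{Y^\infty}=T_1^{-\frac43}\sup_k\|\one_{Q_k}h(T_1)\|_\mu\lesssim T_1^{-\frac43+\frac1{12}}=T_1^{-\frac54},
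\end{align*}
which is the desired estimate.
\end{proof}

\subsection{Comparison with the free flow}
For the rest of this section, let $\delta=\frac1{10}(\frac1q-\frac13)$. Each factor of $E$ in the Duhamel expansion improves the summability over the cubes.

\begin{lem}\label{Lgain}
There is an admissible $\varrho$ such that, whenever $0\leq\frac1b-\frac1r\leq\delta$,
\begin{align*}
\|R(t)E(\tau)\|_{Y^r\to Y^b}\leq\varrho(t)\quad(2\leq b\leq r\leq\infty),\qquad
\|E(\tau)R(t)\|_{Y^r\to Y^b}\leq\varrho(t)\quad(1\leq b\leq r\leq2).
\end{align*}
\end{lem}

\begin{proof}
We use \eqref{holder} and \eqref{freeY}. Let $\frac1a=\frac1r+\frac1q$. For $t\geq1$, factor the first operator as $Y^r\to Y^a_1\to Y^b$, and the second as $Y^r\to Y^c_\infty\to Y^b$ with $\frac1c=\frac1b-\frac1q$. Both norms are at most $Ct^{-\frac12-\frac32(\frac1q-\delta)}$, and $\frac1q-\delta>\frac13$.

For $t\leq1$, both operators map $Y^r$ to $Y^r$ with norm $O(t^{-1/2})$, and $Y^r$ to $Y^a$ with norm $O(t^{-5})$. We interpolate the two bounds by H\"older's inequality for sequences, which is also valid when $a<1$. The second bound has weight at most $q\delta\leq\frac1{30}$, so the result is $O(t^{-3/4})$.
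\end{proof}

Fix an integer $n\geq1/(2\delta)$. By Lemma \ref{Lgain} and \eqref{conv}, for $0\leq\alpha\leq1$ and $2\leq r\leq\infty$,
\begin{align}\label{born}
[\cK f]_{Y^r,\alpha}\lesssim[f]_{Y^r,\alpha},\qquad[\cK^nf]_{Y^2,\alpha}\lesssim[f]_{Y^\infty,\alpha},\qquad[(E\cR)^nG]_{Y^1,\alpha}\lesssim[G]_{Y^2,\alpha}.
\end{align}

\begin{prop}\label{PY}
Let $2\leq r\leq\infty$ and $0\leq\alpha\leq1$. For any $f^\circ\in L^\infty(0,T_1;Y^r)$, the solution of \eqref{volt} satisfies $[f]_{Y^r,\alpha}\lesssim[f^\circ]_{Y^r,\alpha}$.
\end{prop}

\begin{proof}
The remainder $g=f-\sum_{j=0}^{2n}\cK^jf^\circ$ solves $g=\cR G+\cK g$, where
\begin{align*}
G=E\cK^{2n}f^\circ=(E\cR)^nE\cK^nf^\circ.
\end{align*}
By \eqref{born}, $[G]_{Y^1,\alpha}\lesssim[f^\circ]_{Y^\infty,\alpha}$. Write $g=\sum_{i\geq0}g_i$, where $g_i=\cR(\one_{[i,i+1)}G)+\cK g_i$. The function $g_i$ vanishes before time $i$. On $[i,i+1]$ its $Y^1$ norm is at most $C\jb i^{-\alpha}[G]_{Y^1,\alpha}$, by \eqref{loc}. Afterwards $g_i(t)=U(t,i+1)g_i(i+1)$. Proposition \ref{Pfirst} and \eqref{conv} therefore give
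\begin{align*}
\|g(t)\|_{Y^\infty}\lesssim\sum_{0\leq i\leq t}\jb{t-i}^{-\frac54}\jb i^{-\alpha}[G]_{Y^1,\alpha}\lesssim\jb t^{-\alpha}[f^\circ]_{Y^\infty,\alpha}.
\end{align*}
With \eqref{born}, this proves the case $r=\infty$. The other cases follow from it, from \eqref{born}, and from the identity $f=\sum_{j<n}\cK^jf^\circ+\cK^nf$.
\end{proof}

\subsection{Proof of Theorem \ref{Th4}}
We prove \eqref{gauss} and \eqref{rough} here. Solutions on $\R$ are treated in Section \ref{sec6}.

\begin{proof}[Proof of \eqref{gauss}]
Let $|\eta|\leq1$. Conjugation by $e^{\eta\cdot x-5|\eta|^2t}$ turns $R(t)$ into
$R_\eta(t)=e^{-5|\eta|^2t}e^{\eta\cdot x}R(t)e^{-\eta\cdot x}$. Let $\cK_\eta$ and $U_\eta$ be the corresponding conjugates of $\cK$ and $U$. With $z=\eta\cdot(k-l)-5|\eta|^2t$, we have
\begin{align*}
\one_{Q_k}R_\eta(t)\one_{Q_l}=e^z\,e^{\eta\cdot(x-k)}\,\one_{Q_k}R(t)\one_{Q_l}\,e^{-\eta\cdot(x-l)}.
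\end{align*}
The two functions of $x$ are $1+O(|\eta|)$ on their cubes. Moreover $z\leq\frac{|k-l|^2}{20\jb t}+5$ and $|e^z-1|\leq\min\{1,|z|\}\max\{1,e^z\}$, so that
\begin{align*}
|e^z-1|+|\eta|e^z\lesssim\big(|\eta|^2\jb t\big)^\delta\Big(1+\frac{|k-l|}{\jb t^{1/2}}\Big)e^{\frac{|k-l|^2}{20\jb t}}.
\end{align*}
Thus the conjugates of $e^{t\cB}$ and $R(t)$ satisfy Lemma \ref{Lblock}, with $30$ in place of $10$. In particular the series of Section \ref{local} can be conjugated term by term, and it converges on bounded time intervals. The difference $R_\eta-R$ satisfies the same bounds with the additional factor $(|\eta|^2\jb t)^\delta$. By \eqref{holder}, for $r\geq2$,
\begin{align*}
\|(R_\eta-R)(t)E(\tau)\|_{Y^r\to Y^r}\lesssim|\eta|^{2\delta}\,t^{-\frac12}\jb t^{\delta-\frac3{2q}},
\end{align*}
and this function of $t$ is admissible.

Write the equation $f=f^\circ+\cK_\eta f$ as $f=(f^\circ+(\cK_\eta-\cK)f)+\cK f$. Proposition \ref{PY} gives
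\begin{align*}
[f]_{Y^r,\alpha}\leq C[f^\circ]_{Y^r,\alpha}+C|\eta|^{2\delta}[f]_{Y^r,\alpha}.
\end{align*}
The last term can be absorbed if $|\eta|\leq\eta_0=\eta_0(q,K)$. Taking $\alpha=\frac34$ and $r=2,\infty$, we obtain
\begin{align*}
\|U_\eta(t,\tau)\|_{Y^1\to Y^2}+\|U_\eta(t,\tau)\|_{Y^2\to Y^\infty}\lesssim\jb{t-\tau}^{-\frac34}.
\end{align*}
Composing these bounds at time $t/2$ shows that, for $|\eta|\leq\eta_0$,
\begin{align}\label{davies}
\|\one_{Q_k}U(t,0)\one_{Q_l}\|_{L^2_{x,v}\to L^2_{x,v}}\leq C\jb t^{-\frac32}e^{C|\eta|^2\jb t-\eta\cdot(k-l)}.
\end{align}

For larger $\eta$ we use the energy inequality. If $f$ solves \eqref{hom} and $g=e^{\eta\cdot x}f$, then $v=A+A^*$ gives
\begin{align*}
\frac12\frac{\rm d}{{\rm d}t}\|g\|^2=-\|Ag\|^2+\iint(2\eta+E)g\cdot Ag\dd x\dd v\leq\Big(|\eta|+\frac K2\Big)^2\|g\|^2.
\end{align*}
To justify the resulting bound, one first takes smooth data and truncates the weight. For $|\eta|\geq\eta_0$ we have $(|\eta|+\frac K2)^2+|\eta|\lesssim|\eta|^2$ and $1\lesssim\jb t^{-3/2}e^{|\eta|^2\jb t}$. Hence \eqref{davies} holds for all $\eta\in\R^3$, with a larger $C$. The choice $\eta=(k-l)/(2C\jb t)$ proves \eqref{gauss}. Young's inequality then gives the bounds from $Y^p$ to $Y^r$.
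\end{proof}

\begin{proof}[Proof of \eqref{rough}]
By \eqref{freeY} and the condition on $r$, the norms $\|e^{t\cB}\|_{Y^p\to Y^r}$ and $\|R(t)\|_{Y^q\to Y^r}$ are integrable on $(0,\infty)$. Also $\|E\sqrt M\|_{Y^q}\leq\|E\|_{L^q}$. So the function \eqref{fcirc} is bounded in $Y^r$ by the right side of \eqref{rough}, and we apply Proposition \ref{PY} with $\alpha=0$.
\end{proof}

\section{Global existence and uniform bounds in Besov spaces}\label{sec4}
In this section and the next we assume \eqref{HB}.

\subsection{Estimates at low and high frequencies}

\begin{lem}\label{LgainX}
Let $-\frac12<s\leq\frac32$. There are $\delta>0$ and an admissible $\varrho$ such that
\begin{align*}
\|R(t)(E(\tau)f)\|_{X^{s-\delta}}+\|R(t)(E(\tau)f)\|_{L^2_v(\dot H^{N+1/6})}\leq\varrho(t)\|f\|_{X^s}.
\end{align*}
\end{lem}

\begin{proof}
Choose $s_1$ with $\max\{\varsigma,-s\}<s_1<\frac12$, and put $2\delta=\frac12-s_1$. Lemma \ref{Lprod} gives $\|Ef\|_{X^{s-1-2\delta}}\lesssim\|f\|_{X^s}$. For $t\geq1$, \eqref{freeX} and \eqref{freeB} bound both terms by $Ct^{-1-\delta/2}\|f\|_{X^s}$. For $t\leq1$, use \eqref{freeX}, \eqref{mult} and $|\xi|^{1/6}e^{-\sigma_t|\xi|^2/2}\lesssim t^{-1/4}$.
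\end{proof}

\begin{prop}\label{PX}
Let $-\frac12<s\leq\frac32$ and $0\leq\alpha\leq1$. For any $f^\circ\in L^\infty(0,T_1;X^s)$, the solution of \eqref{volt} satisfies $[f]_{X^s,\alpha}\lesssim[f^\circ]_{X^s,\alpha}$.
\end{prop}

\begin{proof}
Let $X_+=X^{s-\delta}\cap L^2_v(\dot H^{N+1/6})\subset X^s$. By Lemma \ref{LgainX}, the series $\sum\cK^jf^\circ$ converges in $L^\infty(0,T_1;X^s)$, so $[f]_{X^s,\alpha}$ is finite. By the same lemma and \eqref{conv}, $[\cK g]_{X_+,\alpha}\lesssim[g]_{X^s,\alpha}$ for any $g$. Separating low, intermediate and high frequencies shows that
\begin{align*}
\|g\|_{X^s}\leq\varepsilon\|g\|_{X_+}+C_\varepsilon\|g\|_{Y^2}\qquad(\varepsilon>0).
\end{align*}
We apply this to the last term of $f=\sum_{j<n}\cK^jf^\circ+\cK^nf$, with $n$ as in \eqref{born}, and obtain
\begin{align*}
[f]_{X^s,\alpha}\leq C[f^\circ]_{X^s,\alpha}+C\varepsilon[f]_{X^s,\alpha}+CC_\varepsilon[f]_{Y^\infty,\alpha}.
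\end{align*}
By Proposition \ref{PY}, $[f]_{Y^\infty,\alpha}\lesssim[f^\circ]_{X^s,\alpha}$. It remains to take $\varepsilon$ small.
\end{proof}

In $X^s$ the supremum over frequencies is taken after the integration in $v$, while in $L^2_v(Z^s)$ it is taken before. The next lemma passes from the first norm to the second.

\begin{lem}\label{Lorder}
Let $|s|<\frac32$, and let $f$ solve $\partial_tf=\cB f+A^*\cdot(Ef+G)+S$ with $f(0)=f_0\in L^2_v(Z^s)$. Suppose that
\begin{align*}
D:=\sup_{t\geq0}\big(\|f(t)\|_{X^s}+\|G(t)\|_{X^{s-1}}+\|S(t)\|_{X^{s-1}}\big)<\infty.
\end{align*}
Then
\begin{align}\label{micro}
\big\|f(t)-\Pz f_L(t)-e^{t\cL}(\mathbf I-\Pz)f_{0,L}\big\|_{L^2_v(\dot H^s\cap\dot H^N)}\lesssim D.
\end{align}
Moreover $f\in C([0,\infty);L^2_v(Z^s))$ and $\sup_t\|f(t)\|_{L^2_v(Z^s)}\lesssim\|f_0\|_{L^2_v(Z^s)}+D$.
\end{lem}

\begin{proof}
By Lemma \ref{Lprod}, $\|Ef\|_{X^{s'}}\lesssim D$ for some $s'<s$. Hence the low-frequency parts of $\nabla_xf$, $Ef$, $G$ and $S$ are $O(D)$ in $L^2_v(\dot H^s)$. The function in \eqref{micro} equals
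\begin{align*}
f_H(t)+\int_0^te^{(t-\tau)\cL}(\mathbf I-\Pz)\big[-v\cdot\nabla_xf+A^*\cdot(Ef+G)+S\big]_L(\tau)\dd\tau.
\end{align*}
The operator $e^{t\cL}(\mathbf I-\Pz)$ and its products with $v$ and $A^*$ have norm $O(t^{-1/2}e^{-t/2})$ on $L^2_v$. This gives \eqref{micro}, and shows that the integral is continuous in $t$. By Duhamel's formula, $f_H$ is continuous in $L^2_v(H^N)$.

The norms of $\Pz f_L$ in $X^s$ and in $L^2_v(Z^s)$ are equivalent, and $\partial_t\Pz f_L=\Pz(S-v\cdot\nabla_xf)_L$ is bounded in $L^2_v(\dot H^s)$. Finally, $e^{t\cL}$ has a positive kernel, so it is a contraction on $L^2(\R^3_v;Z^s)$. It is strongly continuous there because simple functions are dense. The last assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}
\begin{proof}
The force satisfies \eqref{HB}, because $s-1<\frac12$. Existence and uniqueness were shown in Section \ref{local}. By \eqref{freeX} and \eqref{maxreg}, the function $f^\circ$ in \eqref{fcirc} is bounded in $X^s$ by the right side of \eqref{main}. If $s>-\frac12$, Proposition \ref{PX} with $\alpha=0$ gives the same bound for $f$.

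If $s=-\frac12$, that proposition bounds $f$ in $X^{-1/4}$. Lemma \ref{Lprod}, with $\varsigma=0$ and $s_1=\frac14$, then bounds $Ef$ in $X^{-3/2}$. By \eqref{maxreg}, $f=f^\circ+\cR(Ef)$ obeys the required bound in $X^{-1/2}$.

In both cases, Lemma \ref{Lorder} with $G=E\sqrt M$ gives \eqref{main} and the continuity in time. The assertion on the sign of $F$ follows from
\begin{align*}
\sqrt M+f(t)=U(t,0)(\sqrt M+f_0)+\int_0^tU(t,\tau)S(\tau)\dd\tau,
\end{align*}
since $U$ preserves positivity.
\end{proof}

\section{Uniform stability of the KFP equation}\label{sec5}

\subsection{Time-weighted estimates}

\begin{lem}\label{Ldecay}
Let $-\frac52\leq s_0<\frac32$ and $\max\{s_0,-\frac32\}\leq s\leq\frac32$. Then
\begin{align}\label{UX}
\|U(t,\tau)\|_{X^{s_0}\to X^s}\lesssim\jb{t-\tau}^{-\frac{s-s_0}2}.
\end{align}
\end{lem}

\begin{proof}
Let $f(t)=U(t,0)f_0$ with $\|f_0\|_{X^{s_0}}=1$, and put $\alpha=(s-s_0)/2$.

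Suppose first that $s>-\frac12$ and $s_0>-\frac52$. If $\alpha\leq1$, apply Proposition \ref{PX} to $f^\circ=e^{t\cB}f_0$ and use \eqref{freeX}. If $\alpha>1$, write $U(t,0)=U(t,\frac t2)U(\frac t2,0)$ and apply the case $\alpha\leq1$ twice, with the intermediate index $s_0+2\in(-\frac12,s)$.

Next let $-\frac32\leq s\leq-\frac12$ and $-\frac52\leq s_0\leq s$. Fix $s_1\in(\varsigma,\frac12)$ and put $2\delta=\frac12-s_1$. We apply the case already proved to the indices $s_0+\delta$ and $-s_1$. Together with Lemma \ref{Lprod}, it gives
\begin{align*}
\|Ef(\tau)\|_{X^{-3/2}}\lesssim\|f(\tau)\|_{X^{-s_1}}\lesssim\jb\tau^{-b},\qquad b=\tfrac12\big(\delta-\tfrac12-s_0\big).
\end{align*}
By \eqref{freeX}, $\|R(t)\|_{X^{-3/2}\to X^s}\lesssim t^{-1/2}\jb t^{1/2-a}$ with $a=\frac12(s+\frac52)$. We have $a\geq\alpha$, $b\geq\alpha$ and $a+b=1+\alpha+\frac\delta2$. So \eqref{conv} yields $\|\cK f(t)\|_{X^s}\lesssim\jb t^{-\alpha}$, and \eqref{UX} follows from \eqref{volt} and \eqref{freeX}.

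The remaining case, $s_0=-\frac52$ and $s>-\frac12$, follows by composition through $X^{-3/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{Th2}}
\begin{proof}
The difference $\widetilde f=f-g$ equals $U(t,0)\widetilde f_0$, where $\widetilde f_0=f_0-g_0$. Part (ii) follows from \eqref{UX} with $s_0=s$ and Lemma \ref{Lorder}.

For (i), the $\dot H^N$ norm is bounded by \eqref{UX} with $s=\frac32$. By \eqref{mink}, it remains to estimate $\|\widetilde f(t)\|_{\bB^s_1}$. For $s<\frac32$, use \eqref{UX} at the indices $s\pm\varepsilon$ and the inequality $\|\widetilde f\|_{\bB^s_1}^2\lesssim\|\widetilde f\|_{\bB^{s-\varepsilon}_\infty}\|\widetilde f\|_{\bB^{s+\varepsilon}_\infty}$. For $\frac32<s<N$, use $X^{3/2}\subset\bB^s_1$.

For $s=\frac32$ we may assume $s_0\geq0$, by composition through $X^0$. Then $\alpha=\frac12(\frac32-s_0)\leq1$. The term $e^{t\cB}\widetilde f_0$ has the required decay by \eqref{freeB}. For $\cK\widetilde f$, Lemma \ref{LgainX}, \eqref{conv} and \eqref{UX} give
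\begin{align*}
[\cK\widetilde f\,]_{\bB^{3/2}_1,\alpha}\lesssim[\cK\widetilde f\,]_{X^{3/2-\delta},\alpha}\lesssim[\widetilde f\,]_{X^{3/2},\alpha}\lesssim\|\widetilde f_0\|_{X^{s_0}}.
\end{align*}
This proves \eqref{stab}.
\end{proof}

\section{Existence and stability of time-periodic and stationary solutions}\label{sec6}
We let the initial time tend to $-\infty$. In the periodic case this is a form of Serrin's argument \cite{Serrin}, which is also used in \cite{DLNZ}.

\begin{proof}[Proof of Theorem \ref{Th3} and of the last part of Theorem \ref{Th4}]
Let $f_n$ be the solution of \eqref{eq} on $[-n,\infty)$ with $f_n(-n)=0$. By \eqref{main} or \eqref{rough}, there is $r<\infty$ such that $f_n(t)$ is bounded in $Y^r$, uniformly in $n$ and $t$. For $n'>n$ and $t\geq-n$, Theorem \ref{Th4}(i) gives
\begin{align*}
\|f_{n'}(t)-f_n(t)\|_{Y^\infty}=\|U(t,-n)f_{n'}(-n)\|_{Y^\infty}\lesssim\jb{t+n}^{-\frac3{2r}}\|f_{n'}(-n)\|_{Y^r}.
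\end{align*}
So $f_n$ converges in $Y^\infty$, locally uniformly in time, to a solution $\bar f$ on $\R$. By Fatou's lemma it is bounded in $Y^r$.

In the setting of Theorem \ref{Th3}, \eqref{main} and \eqref{micro} bound $\Pz f_{n,L}$ in $X^s$ and $f_n-\Pz f_{n,L}$ in $L^2_v(\dot H^s\cap\dot H^N)$. These bounds pass to the limit and give the stated estimate for $\bar f$ in $L^2_v(Z^s)$.

If $g$ is the difference of two solutions on $\R$ that are bounded in $Y^r$, then $g(t)=U(t,\tau)g(\tau)\to0$ in $Y^\infty$ as $\tau\to-\infty$. This proves uniqueness. If $E$ and $S$ are $T$-periodic, then $\bar f(\cdot+T)$ is another such solution, so it equals $\bar f$. If they are independent of $t$, this holds for every $T$.

Now let $g$ be the difference of $\bar f$ and a $T$-periodic solution that tends to zero at spatial infinity in the sense of Theorem \ref{Th3}. Then $g(0)$ lies in the closure of $Y^1$ in $Y^\infty$. The operators $U(nT,0)$ are uniformly bounded on $Y^\infty$ and tend to zero from $Y^1$ to $Y^\infty$. Hence $g(0)=U(nT,0)g(0)\to0$, and $g=0$.

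Finally, \eqref{Lpdecay} follows from \eqref{stab} and the embedding $L^p\subset\dot B^{s_0}_{2,\infty}$, where $s_0=-3(\frac1p-\frac12)\in[-\frac32,0]$.
\end{proof}

\section{Optimality of the assumptions and of the decay rates}\label{sec7}
In this section $S=0$, and constants may depend on the functions that we fix.

\begin{proof}[Proof of Theorem \ref{Th5}(i)]
Fix $\chi\in C_c^\infty(\{|x|<2\})$ with $\chi=1$ for $|x|\leq1$, and let $0<\varepsilon\leq1$. For scales $\lambda_1=1$ and $\lambda_{n+1}\geq2\lambda_n$ to be chosen, put
\begin{align*}
\psi_n(x)=\varepsilon\sum_{i=1}^n\frac1i\,\chi\Big(\frac x{\lambda_i}\Big),\qquad E_n=\nabla\psi_n,\qquad E=\lim_{n\to\infty}E_n.
\end{align*}
The $i$-th term of $E$ is supported in $\lambda_i\leq|x|\leq2\lambda_i$ and has size $O(\varepsilon/(i\lambda_i))$. Thus $E$ is a smooth gradient, $E(x)=o(|x|^{-1})$, $\|E\|_{L^3\cap L^\infty}\lesssim\varepsilon$, and $\|E-E_n\|_{L^\infty}\lesssim\lambda_{n+1}^{-1}$. By scaling,
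\begin{align*}
2^{\frac j2}\|\dot\Delta_j\nabla[\chi(\cdot/\lambda)]\|_{L^2}\lesssim\min\{2^j\lambda,(2^j\lambda)^{-1}\},\qquad\|\nabla[\chi(\cdot/\lambda)]\|_{\dot H^N}\lesssim\lambda^{\frac12-N},
\end{align*}
so $\|E\|_{Z^{1/2}}\lesssim\varepsilon$. These bounds are uniform in $\varepsilon$ and in the choice of scales.

The function $\bar f_n=(e^{\psi_n}-1)\sqrt M$ is a stationary solution for the force $E_n$. Let
\begin{align*}
\zeta=(-\Delta)^N(e^{\varepsilon\chi}-1),\qquad\ell(f)=\iint f\zeta\sqrt M\dd x\dd v.
\end{align*}
Then $|\ell(f)|\lesssim\min\{\|f\|_{Y^\infty},\|\nabla_x^Nf\|\}$. Since $\int\zeta\dd x=0$, and $\chi(x/\lambda_i)=1$ on the support of $\zeta$ for $i\geq2$,
\begin{align*}
\ell(\bar f_n)=\exp\Big(\varepsilon\sum_{i=2}^n\frac1i\Big)\|\nabla^N(e^{\varepsilon\chi}-1)\|_{L^2}^2\longrightarrow\infty.
\end{align*}
Let $f_n$ and $f$ be the solutions with zero initial data and forces $E_n$ and $E$. Suppose that $\lambda_1,\dots,\lambda_n$ have been chosen. Theorem \ref{Th4}(i), applied to $E_n$, shows that $f_n(t)\to\bar f_n$ in $Y^\infty$. Choose $t_n$ with $\ell(f_n(t_n))\geq\ell(\bar f_n)-1$. We have
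\begin{align*}
f-f_n=\cR\big((E-E_n)(\sqrt M+f_n)\big)+\cR\big(E(f-f_n)\big).
\end{align*}
By \eqref{loc}, we can take $\lambda_{n+1}$ so large that $|\ell(f(t_n)-f_n(t_n))|\leq1$, whatever the later scales are. Then $\ell(f(t_n))\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th5}(ii)]
Take a real function $\phi\neq0$ with $\widehat\phi\in C_c^\infty(\R^3\setminus\{0\})$. For $0<\varepsilon\leq1$, put
\begin{align*}
\psi=\partial_2\phi,\qquad E^\sharp=(\partial_2\phi,-\partial_1\phi,0),\qquad E=\varepsilon(\nabla\psi+E^\sharp).
\end{align*}
Theorem \ref{Th3} gives a stationary solution $\bar f$, of size $O(\varepsilon)$ in $X^{-1/2}\subset L^2_{x,v}$. Letting $t\to\infty$ in \eqref{volt}, we get
\begin{align}\label{steady}
\bar f=\int_0^\infty R(t)G\dd t,\qquad G=E(\sqrt M+\bar f)\in L^1_xL^2_v,
\end{align}
where the integral converges on each dyadic block.

We first show that $J:=\iint G\sqrt M\dd x\dd v$ is nonzero for small $\varepsilon$. By Lemma \ref{Lprod} and \eqref{maxreg}, the term $E\bar f$ contributes $O(\varepsilon^2)$ to \eqref{steady} in $X^{-1/2}$. The gradient part of $E\sqrt M$ contributes $\varepsilon\psi\sqrt M$, because $A^*\cdot(\nabla\psi\sqrt M)=-\cB(\psi\sqrt M)$. The contribution of $E^\sharp\sqrt M$ is annihilated by $\Pz$. Indeed, $\xi\cdot\widehat{E^\sharp}(\xi)=0$, so $v\cdot\widehat{E^\sharp}(\xi)$ is odd under the rotation of $v$ by $\pi$ about $\xi$, and this rotation commutes with $\cB(\xi)$. Since $\int E\dd x=0$, it follows that
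\begin{align*}
J=\varepsilon^2\int\psi E^\sharp\dd x+O(\varepsilon^3),\qquad J_1=\varepsilon^2\|\psi\|_{L^2}^2+O(\varepsilon^3).
\end{align*}
Fix $\varepsilon$ with $J\neq0$.

The function $e_\xi=e^{-\ii\xi\cdot v}\sqrt M$ satisfies $\cB(\xi)e_\xi=-|\xi|^2e_\xi$ and $Ae_\xi=-\ii\xi e_\xi$. Also, $\cB(\xi)$ is symmetric for the bilinear pairing in $v$. Hence \eqref{steady} gives
\begin{align*}
\int\widehat{\bar f}(\xi)e_\xi\dd v=-\frac{\ii\xi}{|\xi|^2}\cdot\int\widehat G(\xi)e_\xi\dd v=-\frac{\ii\xi}{|\xi|^2}\cdot(J+o(1))\qquad(\xi\to0).
\end{align*}
So $|\widehat{\bar f}(\xi)|_2\gtrsim|\xi|^{-1}$ for small $\xi$ in a cone around $J$, and $\|\dot\Delta_j\bar f\|\gtrsim2^{j/2}$ as $j\to-\infty$. Thus $\|\bar f\|_{\bB^s_\infty}=\infty$ for $s<-\frac12$. By \eqref{UX}, the solution with zero initial data tends to $\bar f$ in $X^0$. It is therefore unbounded in $\bB^s_\infty$, and by \eqref{mink} also in $L^2_v(\dot B^s_{2,\infty})$.
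\end{proof}

\begin{proof}[Proof of Theorem \ref{Th5}(iii)]
Both estimates concern only $U(t,0)$, which does not depend on $S$. Let $\bar f$ be the stationary solution given by Theorem \ref{Th3} with $s=1+\varsigma$. It is nonzero because $E\neq0$. Take a real $\chi$ with $\chi(0)=1$ and $\widehat\chi\in C_c^\infty(\R^3\setminus\{0\})$. For $L,t\geq1$, choose $\lambda=2^n$ with $L\sqrt t\leq\lambda<2L\sqrt t$, and put
\begin{align*}
\chi_\lambda=\chi(\cdot/\lambda),\qquad f_0=\chi_\lambda\sqrt M.
\end{align*}
Then $\|f_0\|_{L^2_v(Z^{s_0})}\lesssim\lambda^{3/2-s_0}$ and $\|f_0\|_{L^2_v(L^p\cap\dot H^N)}\lesssim\lambda^{3/p}$.

The function $g(\tau)=U(\tau,0)(f_0+\bar f)-f_0-\bar f$ solves
\begin{align*}
g=\cR\Big(\big[(\chi_\lambda-1)E-\nabla\chi_\lambda\big]\sqrt M\Big)+\cK g.
\end{align*}
By Proposition \ref{PY} and \eqref{freeY},
\begin{align*}
\|U(t,0)f_0-f_0-\bar f\|_{Y^\infty}\lesssim\|(\chi_\lambda-1)E\|_{L^q}+\frac{\sqrt t}\lambda+\|U(t,0)\bar f\|_{Y^\infty}.
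\end{align*}
The first and last terms tend to zero as $t\to\infty$, so the left side is at most $C/L$ for large $t$.

Fix $j_1$ and $j_2$ with $\dot\Delta_{j_1}\bar f\neq0$ and $\dot\Delta_{j_2}\chi\neq0$. The operators $\dot\Delta_j$, $j\leq j_1$, are uniformly bounded from $Y^\infty$ to $L^\infty_xL^2_v$. For large $t$ we have $\dot\Delta_{j_1}f_0=0$. In $L^\infty_xL^2_v$, the norm of $\dot\Delta_{j_2-n}f_0$ is $\|\dot\Delta_{j_2}\chi\|_{L^\infty}$, while $\dot\Delta_{j_2-n}\bar f\to0$. So if $L$ is fixed large enough, then for all large $t$,
\begin{align*}
\|\dot\Delta_jU(t,0)f_0\|_{L^\infty_xL^2_v}\gtrsim1\qquad\text{for }j=j_1\text{ and }j=j_2-n.
\end{align*}
Bernstein's inequality now gives $\|U(t,0)f_0\|_{\bB^s_\infty}\gtrsim\max\{1,\lambda^{3/2-s}\}$. We divide by the norm of $f_0$ and use \eqref{mink} and $\lambda\sim\sqrt t$. This gives lower bounds of the same order as the upper bounds \eqref{stab} and \eqref{Lpdecay}.
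\end{proof}

\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, Variational methods for the kinetic Fokker-Planck equation, {\it Anal. PDE} {\bf 17} (2024) 1953--2010.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, Heidelberg, 2011.

\bibitem{Boccardo} L. Boccardo, Some developments on Dirichlet problems with discontinuous coefficients, {\it Boll. Unione Mat. Ital. (9)} {\bf 2} (2009) 285--297.

\bibitem{BOP} L. Boccardo, L. Orsina, A. Porretta, Some noncoercive parabolic equations with lower order terms in divergence form, {\it J. Evol. Equ.} {\bf 3} (2003) 407--418.

\bibitem{BDMMS} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser, Hypocoercivity without confinement, {\it Pure Appl. Anal.} {\bf 2} (2020) 203--232.

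\bibitem{Cao} C. Cao, The kinetic Fokker-Planck equation with general force, {\it J. Evol. Equ.} {\bf 21} (2021) 2293--2337.

\bibitem{Davies} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, {\it Amer. J. Math.} {\bf 109} (1987) 319--333.

\bibitem{Degond} P. Degond, Global existence of smooth solutions for the Vlasov-Fokker-Planck equation in 1 and 2 space dimensions, {\it Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 19} (1986) 519--542.

\bibitem{Deguchi} N. Deguchi, On the stability of stationary compressible Navier-Stokes flows in 3D, {\it Math. Ann.} {\bf 390} (2024) 4361--4404.

\bibitem{Droniou} J. Droniou, Non-coercive linear elliptic problems, {\it Potential Anal.} {\bf 17} (2002) 181--203.

\bibitem{DLNZ} R.-J. Duan, F. Li, J. Ni, Z. Zhang, Solutions to the Fokker-Planck equation with time-dependent force and source in $\mathbb R^3$, arXiv:2610.23191.

\bibitem{DN} R.-J. Duan, J. Ni, Three-dimensional time-periodic problem on the Boltzmann equation with external force, arXiv:2604.21339.

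\bibitem{DNY} R.-J. Duan, J. Ni, T. Yang, Time-periodic solutions of the Vlasov-Poisson-Boltzmann system with a general external force in $\mathbb R^3$, arXiv:2608.05637.

\bibitem{Gaddy} P. Gaddy, Nash-Aronson estimate for the linear kinetic Fokker-Planck equation, arXiv:2604.22944.

\bibitem{Mazya} V. Maz'ya, {\it Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Grundlehren Math. Wiss. 342, Springer, Heidelberg, 2011.

\bibitem{PWZ} X. Pan, X. P. Wang, L. Zhu, The Kramers-Fokker-Planck equation with a decaying potential in $\mathbb R^n$, $n\geq4$, arXiv:2505.09270.

\bibitem{RZ} C. Ren, X. Zhang, Heat kernel estimates for kinetic SDEs with drifts being unbounded and in Kato's class, arXiv:2401.13873.

\bibitem{Serrin} J. Serrin, A note on the existence of periodic solutions of the Navier-Stokes equations, {\it Arch. Rational Mech. Anal.} {\bf 3} (1959) 120--122.

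\bibitem{Villani} C. Villani, Hypocoercivity, {\it Mem. Amer. Math. Soc.} {\bf 202 (950)} (2009).

\bibitem{Wang} X. P. Wang, Large-time asymptotics of solutions to the Kramers-Fokker-Planck equation with a short-range potential, {\it Comm. Math. Phys.} {\bf 336} (2015) 1435--1471.

\bibitem{WZ} X. P. Wang, L. Zhu, Global-in-time $L^p$-$L^q$ estimates for solutions of the Kramers-Fokker-Planck equation, {\it Commun. Math. Res.} {\bf 38} (2022) 560--578; arXiv:2107.03246.

\end{thebibliography}

\end{document}
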